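\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\eps{\varepsilon}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\OO{\Upsilon}
\newcommand\hmu{\widehat\mu}
\newcommand\dd{\,\mathrm d}
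\newcommand\indic[1]{\boldsymbol1\{#1\}}
\newcommand\step[1]{\smallskip\noindent\emph{Step #1.}}

\title[Tree limits of Crump--Mode--Jagers trees]
{Tree limits of Crump--Mode--Jagers trees without the $x\log x$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson showed that the family tree of the first $n$ individuals in a
supercritical Crump--Mode--Jagers process, rescaled by $1/\log n$, converges to
a long dendron in which all distances are equal. He assumed an exponential
moment condition and an $x\log x$ condition, and conjectured that the latter is
superfluous. We show that either condition may be omitted, but not both. More
precisely, we give a sufficient condition and a necessary condition for this
limit; under a mild regularity assumption they meet at an explicit threshold.
For regularly varying tails we also find the limit at and beyond the threshold,
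where new tree limits given by beta distributions appear.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of tree limits of Elek and Tardos \cite{ET}, a large tree is
described by the rescaled distances between a few random vertices, and the limit
objects are called long dendrons. Janson \cite{J} extended the theory to random
trees and found the limits for several general classes. One class consists of
the family trees $\cT_n$ of Crump--Mode--Jagers (CMJ) branching processes,
stopped at size $n$. For these, \cite[Theorem 14.3]{J} says that
\begin{equation}\label{main}
 \frac1{\log n}\cT_n\pto\OO_a .
\end{equation}
Here $a=1/(\alpha\beta)$, where $\alpha$ is the Malthusian parameter and $\beta$
the mean age at childbearing, and \eqref{main} means that almost all pairs of
vertices are at distance about $2a\log n$.

That theorem is for non-lattice processes and has two moment hypotheses. The
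first, (A5), makes births by very old parents exponentially unimportant; it is
assumed also in the underlying result on typical depths by Holmgren and Janson
\cite[Theorem 13.61]{HJ}. The second, (A7), is the $x\log x$ condition, which
limits the influence of very fertile individuals. Janson conjectured that (A7)
is not needed.

We prove this conjecture, and we study how far \eqref{main} extends. The two
hypotheses turn out to compensate for each other. When (A7) fails, the
population falls behind its mean a little in every generation, since a part of
the mean is due to individuals too rare to have appeared. A lineage that waits
for a long time in one old parent escapes this loss. Whether \eqref{main} holds
depends on whether the loss outweighs the scarcity of late births.

Theorem~\ref{Tmain} expresses this balance by a sufficient condition and a
necessary condition, both valid for lattice and non-lattice processes. It shows
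that each of (A5) and (A7) is enough by itself, and that (A5) is precisely the
condition on the mean reproduction under which no other hypothesis is needed.
Theorem~\ref{T0} covers exponentially growing processes that have no Malthusian
parameter or have $\beta=\infty$. For regularly varying tails,
Theorem~\ref{Tbeta} gives the limit on both sides of the threshold and at the
threshold. Beyond it, the depth of a random vertex divided by $\log n$ may have
a non-degenerate limit law.

The growth of a CMJ process without (A7) has been studied by Nerman \cite{N},
who proved ratio limit theorems under (A5), and by Cohn \cite{C} and Biggins and
Kyprianou \cite{BK}, who found Seneta--Heyde normings. Our proofs use no such
norming. They combine truncated moments with a symmetry argument that bounds the
share of the tree descending from a given individual. Tree limits with
non-constant depths are known in other models, for example for uniform attachment
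with freezing \cite{BBKK} and for descent-biased trees with a bias depending on
$n$ \cite{DTW}; we know of no earlier example among exponentially growing CMJ
trees.

The results are stated in Section~\ref{Sres}. Sections~\ref{Sprel}
and~\ref{Sgrow} contain general estimates, and the proofs are completed in
Sections~\ref{Ssuff}--\ref{Sbeta}.

\section{Some notation}

\subsection*{Trees}
In a rooted tree, $|v|$ is the depth of $v$, $v|j$ is its ancestor at depth $j$,
$v\wedge v'$ is the last common ancestor of $v$ and $v'$, and $d$ is the graph
distance. The \emph{family} of $v$ consists of $v$ and its descendants. Given
the random tree $\cT_n$, we let $V$ and $V'$ be independent uniform vertices
of it.

\subsection*{Tree limits}
We need only the long dendrons $\OO_\nu$ whose base is a point; here $\nu$ is a
probability measure on $[0,\infty)$. The statement $c_n\cT_n\pto\OO_\nu$ means
that, for every $r$, the conditional law given $\cT_n$ of the matrix of rescaled
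distances between $r$ independent uniform vertices converges in probability to
the law of $((Y_i+Y_j)\indic{i\ne j})_{i,j\le r}$, where $Y_i$ are i.i.d.\ with
law $\nu$. We write $\OO_a$ when $\nu$ is the point mass at $a$. We have
\begin{equation}\label{dist}
 d(v,v')=|v|+|v'|-2|v\wedge v'|.
\end{equation}
Hence $c_n\cT_n\pto\OO_\nu$ holds if $c_n|V\wedge V'|\pto0$ and the conditional
law of $c_n|V|$ converges in probability to $\nu$. Moreover,
$c_n\cT_n\pto\OO_a$ is equivalent to $c_nd(V,V')\pto2a$
\cite[Theorem 8.2]{J}.

\subsection*{Miscellaneous}
We write w.h.p.\ for ``with probability tending to 1''. The relations
$Y_t=\op(R_t)$ and $Y_t=\Op(R_t)$ mean that $Y_t/R_t$ tends to $0$ in
probability and is asymptotically tight, respectively; $R_t$ may be random.
Monotonicity is meant in the weak sense, and derivatives of concave functions
are right derivatives. The positive constants $c$ and $C$ may depend on the
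process and on fixed parameters, and may change between occurrences.

\section{Limits of Crump--Mode--Jagers trees}\label{Sres}

Let $\Xi=\sum_{i=1}^N\delta_{\xi_i}$ be a point process on $[0,\infty)$, with
$N\le\infty$. Let $\mu:=\E\Xi$ and
$\hmu(\theta):=\int e^{-\theta t}\mu(\mathrm dt)$. The CMJ process starts with
one individual at time $0$, and each individual $v$ has children at the ages
given by its own independent copy $\Xi_v$ of $\Xi$. Let $S_v$ be the birth time
of $v$, and $Z_t$ the number of individuals born by time $t$. We always assume:
\begin{enumerate}
\item[(H1)] $\mu\{0\}<1$.
\item[(H2)] $N\ge1$ a.s., and $\E N>1$.
\item[(H3)] $\hmu(\theta)<\infty$ for some $\theta$.
\end{enumerate}
Then $\alpha:=\inf\{\theta>0:\hmu(\theta)\le1\}\in(0,\infty)$ and
$\hmu(\alpha)\le1$. List the individuals as $v_1,v_2,\dots$ in order of birth,
with ties resolved first by depth and then lexicographically. Let
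$\tau_k:=S_{v_k}$, and let $\cT_n$ be the tree formed by $v_1,\dots,v_n$.

The main case is the Malthusian one:
\begin{enumerate}
\item[(M)] $\hmu(\alpha)=1$ and
$\beta:=\int te^{-\alpha t}\mu(\mathrm dt)<\infty$.
\end{enumerate}
Put $a:=1/(\alpha\beta)$ if (M) holds, and $a:=0$ otherwise.

\begin{theorem}\label{T0}
For every $a'>a$, w.h.p.\ $|V|\le a'\log n$. In particular, if \textup{(M)}
fails, then \eqref{main} holds with $a=0$.
\end{theorem}

Assume now (M). Define
\begin{equation}
 X:=\sum_ie^{-\alpha\xi_i},\qquad X(t):=\sum_{i:\,\xi_i>t}e^{-\alpha\xi_i},
 \qquad F(t):=\E X(t).
\end{equation}
Thus $\E X=1$ and $\int_0^\infty F=\beta$, so $tF(t)\to0$. The loss mentioned in
the introduction is measured by
\begin{equation}
 \eps(t):=\E[X;X>e^{\alpha t}],\qquad
 \Lambda(t):=\frac1\beta\int_0^t\eps(s)\dd s .
\end{equation}
The function $\Lambda$ is increasing, concave and Lipschitz, and
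$\Lambda(t)=o(t)$. For $\lambda\ge0$, define the increasing function
\begin{equation}
 G_\lambda(t):=\int_0^te^{\lambda(\Lambda(t)-\Lambda(u))}\dd u .
\end{equation}

\begin{theorem}\label{Tmain}
Assume \textup{(M)}.
\begin{enumerate}
\item[(i)] If $G_\lambda(t)X(t)$ is bounded in $L^1$ for some $\lambda>1$, then
\eqref{main} holds. Moreover, $|V|/\log n\pto a$ and $|V\wedge V'|$ is tight.
\item[(ii)] If \eqref{main} holds, then $G_\lambda(t)X(t)\pto0$ as
$t\to\infty$, for every $\lambda\in[0,1)$.
\end{enumerate}
\end{theorem}

The two moment conditions in \cite{J}, with their original labels, are:
\begin{enumerate}
\item[(A5)] $\hmu(\theta)<\infty$ for some $\theta<\alpha$.
\item[(A7)] $\E[X\log X]<\infty$.
\end{enumerate}

\begin{corollary}\label{C1}
Assume \textup{(M)}. Then \eqref{main} holds under \textup{(A5)} alone, under
\textup{(A7)} alone, and more generally whenever
\begin{equation}\label{weak}
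 \limsup_{x\to\infty}\,(\log x)\E[X;X>x]<\alpha\beta .
\end{equation}
\end{corollary}

\begin{proof}
Under (A5), $F$ decays exponentially, while $G_2(t)=e^{o(t)}$. Next, (A7)
implies \eqref{weak}, which says that $\limsup t\Lambda'(t)<1$. Then, for some
$\lambda>1$ and $q<1$, $G_\lambda(t)\le C\int_0^t(t/u)^q\dd u\le Ct$, and
$tF(t)$ is bounded.
\end{proof}

\begin{remark}
In \cite{J} the process may also be stopped when a total weight reaches $n$.
This gives the tree $\cT_{N_n}$ for a random $N_n$. Under the assumptions
(A1)--(A6$\psi$) there, which do not include (A7), $N_n/n$ converges a.s.\ to a
positive constant, by Nerman's ratio theorem; see \cite[Section 5]{HJ}. If $K$
is an integer and $n/K\le N_n\le Kn$, then the proportion of pairs with an
atypical distance in $\cT_{N_n}$ is at most $K^4$ times that in $\cT_{Kn}$.
Hence \eqref{main} transfers to $\cT_{N_n}$, which proves the conjecture in
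\cite{J} in its full form.
\end{remark}

Say that \emph{late births are regular} if, for some $c>0$,
$\P(X(t)\ge cF(t))\ge c$ for all large $t$ such that $F(t)\ge e^{-ct}$. Since
$G_\lambda(t)=e^{o(t)}$, Theorem~\ref{Tmain} immediately gives a threshold.

\begin{corollary}\label{C2}
Assume \textup{(M)}, and let
$\lambda_*:=\sup\{\lambda\ge0:\sup_tF(t)G_\lambda(t)<\infty\}$. If
$\lambda_*>1$, then \eqref{main} holds. If $\lambda_*<1$ and late births are
regular, then \eqref{main} fails.\qed
\end{corollary}

\begin{corollary}\label{C3}
Let $\mu$ satisfy \textup{(H1)} and \textup{(M)}. Then \eqref{main} holds for
every $\Xi$ with intensity $\mu$ and $N\ge1$ if and only if \textup{(A5)} holds.
\end{corollary}

\begin{proof}
Sufficiency is in Corollary~\ref{C1}. If (A5) fails, there are $s_j\to\infty$
and $\delta_j\to0$ with $F(s_j)=e^{-\delta_js_j}$. Choose $\rho<1$ with
$\rho\mu[0,\infty)>1$, and let $\Xi=\Xi'+\Xi''$ as follows. First,
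$\Xi'[0,t]:=\lfloor\rho\mu[0,t]+U\rfloor$ with $U$ uniform on $(0,1)$. Second,
given a variable $Y\ge0$ with mean 1, $\Xi''$ is Poisson with intensity
$(1-\rho)Y\mu$. Then $\E\Xi=\mu$ and $N\ge1$, and integration by parts gives
$X(t)\ge\rho F(t)-2e^{-\alpha t}$. By Jensen's inequality,
$\eps(t)\ge\E((1-\rho)Y-e^{\alpha t})^+$, so we can choose $Y$ with
$\eps(s_j)\ge\sqrt{\delta_j}$ for large $j$. Then
$G_{1/2}(s_j)\ge c\exp(\sqrt{\delta_j}\,s_j/(2\beta))$, and thus
$G_{1/2}(s_j)X(s_j)\to\infty$. Apply Theorem~\ref{Tmain}(ii).
\end{proof}

For regularly varying tails we can identify the limit also when \eqref{main}
fails.

\begin{theorem}\label{Tbeta}
Assume \textup{(M)} and that $\mu$ is non-lattice. Suppose that $F$ is regularly
varying with index $-\gamma<-1$, that $X(t)/F(t)$ converges in $L^1$, and that
$t\Lambda'(t)\to\kappa\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $\kappa\le\gamma$, then $\frac1{\log n}\cT_n\pto\OO_a$.
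\item[(ii)] If $\gamma<\kappa<\infty$, then $\frac1{\log n}\cT_n\pto\OO_\nu$,
where $\nu$ is the law of $a$ times a $\operatorname{Beta}(1,\kappa-\gamma)$
variable; thus $\nu(ax,\infty)=(1-x)^{\kappa-\gamma}$ for $0\le x\le1$.
\item[(iii)] If $\kappa=\infty$ and $\eps(t/2)=O(\eps(t))$, then
$\frac1{\log n}\cT_n\pto\OO_0$.
\end{enumerate}
\end{theorem}

\begin{example}[random fitness]
Give each individual a fitness $Y>0$ with $\E Y=1$, and let $\Xi$ given $Y$ be
Poisson with intensity $Y\mu$, where $\mu$ has infinite mass and satisfies (H1)
and (M). Given $Y$, $X(t)$ has mean $YF(t)$ and variance at most
$Ye^{-\alpha t}F(t)$. Hence $\E|X(t)/F(t)-Y|\le(e^{\alpha t}F(t))^{-1/2}$, and
late births are regular. Similarly, $\E[X\mid Y]=Y$ and
$\E[X^2\mid Y]\le Y^2+Y$, so for large $x$
\[
 \Bigl(1-\frac1{\log x}\Bigr)\E[Y;Y>x\log x]\le\E[X;X>x]
 \le\E\Bigl[Y;Y>\frac x{\log^2x}\Bigr]+\frac2{\log^2x}.
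\]

Take $\mu(\mathrm dt)=2e^t(1+t)^{-3}\dd t$, and let $\E[Y;Y>y]=A/\log y$ for
large $y$. Then $\alpha=\beta=a=1$, $\gamma=2$ and $\kappa=A$. Thus
\eqref{main} holds if and only if $A\le2$. For $A=3$, $|V|/\log n$ is
asymptotically uniform on $[0,1]$. For $A=2$, $G_1(t)$ is of order $t^2$, so
Theorem~\ref{Tmain}(ii) does not extend to $\lambda=1$.
\end{example}

\begin{remark}
Theorem~\ref{Tmain} is not a single necessary and sufficient condition. In
general it leaves undecided the critical case $\lambda_*=1$, and the processes
for which $X(t)$ is typically much smaller than its mean. We do not treat
processes violating (H3), which grow faster than exponentially.
\end{remark}

\section{Preliminary estimates}\label{Sprel}

By a change of the time unit we assume from now on that $\alpha=1$.

Let $\cF_k$ be generated by $\Xi_{v_1},\dots,\Xi_{v_k}$, and let $I_k$ be the
set of children of $v_1,\dots,v_k$ that are not in $\cT_k$. Then $v_{k+1}$ is
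the first member of $I_k$, so it is $\cF_k$-measurable, as is $\tau_{k+1}$.
Consequently the $\Xi_{v_k}$ are i.i.d., and given $\cF_k$, the families of the
members of $I_k$ are independent copies of the process. The same holds for
$\cF(t):=\cF_{Z_t}$ and $I(t):=I_{Z_t}$, the set of individuals born after time
$t$ to parents born by time $t$.

\begin{lemma}\label{Lres}
There are $M_0$ and $c_0\in(0,1)$ such that, with probability at least
$1-e^{-ck}$, at least $c_0k$ members of $I_k$ are born by time $\tau_k+M_0$.
\end{lemma}

\begin{proof}
Choose $M_0$ and $c_0$ with $\E\min(\Xi[0,M_0],M_0)\ge1+2c_0$. By Hoeffding's
inequality, with the stated probability $v_1,\dots,v_k$ have at least
$(1+c_0)k$ children at ages at most $M_0$. At most $k$ of these are in $\cT_k$.
\end{proof}

We use the known fact (see Biggins \cite{B}) that a.s.
\begin{equation}\label{rate}
 t^{-1}\log Z_t\to1,\qquad\text{and hence}\qquad\tau_n/\log n\to1.
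\end{equation}
We recall why (H1)--(H3) suffice for this. For $\theta>1$ we have
$\hmu(\theta)<1$ and
\begin{equation}\label{first}
 \E\#\{v:S_v\le t,\ |v|\ge j\}\le
 \frac{e^{\theta t}\hmu(\theta)^j}{1-\hmu(\theta)}.
\end{equation}
The case $j=0$ and the Borel--Cantelli lemma give the upper bound. For
$0<\theta<1$, keep only the first $M$ children born by age $M$, and delay their
births by independent uniform variables on $[0,1/M]$. For large $M$ this is a
bounded non-lattice reproduction law with Malthusian parameter larger than
$\theta$, so by \cite{N} it grows faster than $e^{\theta t}$ with positive
probability. Lemma~\ref{Lres} provides arbitrarily many independent trials, and
the lower bound follows.

\begin{proof}[Proof of Theorem~\ref{T0}]
As $\theta\downarrow1$, $-\log\hmu(\theta)/(\theta-1)$ tends to $\beta$ if (M)
holds, and to $\infty$ otherwise. We can thus choose $\theta>1$ and $\eta>0$
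with $\theta(1+\eta)+a'\log\hmu(\theta)<1$. By \eqref{first}, the expected number
of $v$ with $S_v\le(1+\eta)\log n$ and $|v|\ge a'\log n$ is $o(n)$. Now use
\eqref{rate} and \eqref{dist}.
\end{proof}

Let $t_n$ be the smallest median of $\tau_n$, and let
$z(t):=\max\{n:t_n\le t\}$. Thus $z(t)$ is the largest $n$ with
$\P(Z_t\ge n)\ge\frac12$, and $\log z(t)\sim t$. The next lemma is a variant of
the tightness argument of Dekking and Host \cite{DH}.

\begin{lemma}\label{LDH}
For $t,r\ge0$, $\P(Z_t>z(t+r))\le Ce^{-r/2}$. Furthermore, $\tau_n-t_n$ is
tight.
\end{lemma}

\begin{proof}
Let $k:=\lceil e^{r/2}\rceil$. By Lemma~\ref{Lres} and \eqref{rate}, with
probability $1-o(1)$ as $r\to\infty$, at least $c_0k$ members of $I_k$ are born
by time $r$. Let $\pi:=\P(Z_t>z(t+r))$. Considering the families of these
members, we find for large $r$
\[
 \tfrac12>\P(Z_{t+r}>z(t+r))\ge\tfrac34\bigl(1-(1-\pi)^{c_0k}\bigr).
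\]
Hence $\pi\le C/k$. This also bounds $\P(\tau_n\le t_n-r-1)$. The same families
show that $\P(\tau_n>t_n+r)\le2^{-c_0k}+o(1)$ as $r\to\infty$, uniformly in $n$.
\end{proof}

In the rest of the paper we assume (M). Let $X_v$ and $X_v(t)$ be defined from
$\Xi_v$. Define a random pair $(\zeta,X^*)$ by
$\E f(\zeta,X^*)=\E\sum_ie^{-\xi_i}f(\xi_i,X)$. Then $\E\zeta=\beta$,
$\P(\zeta>t)=F(t)$ and $\P(\log X^*>t)=\eps(t)$. Let $(\zeta_i,X_i^*)$ be
independent copies, and $\sigma_j:=\zeta_1+\dots+\zeta_j$. Induction gives the
standard many-to-one formula (cf.\ \cite{S}): for $f\ge0$,
\begin{equation}\label{mto}
 \E\sum_{|v|=j}e^{-S_v}f\bigl((S_{v|i},X_{v|(i-1)})_{1\le i\le j}\bigr)
 =\E f\bigl((\sigma_i,X^*_i)_{1\le i\le j}\bigr).
\end{equation}
The number of visits of $(\sigma_j)$ to a unit interval has uniformly geometric
tails. Hence \eqref{mto} yields
\begin{equation}\label{mean}
 \E Z_t\le Ce^t,\qquad\E\sum_{x\in I(t)}e^{-S_x}=1 .
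\end{equation}
Moreover, $e^{-S_v}X_v\le\sum_{|x|=|v|+1}e^{-S_x}$, and these generation sums
form a martingale with mean 1. Thus the event
$\Omega_K:=\{\log X_v\le S_v+K\text{ for all }v\}$ satisfies
\begin{equation}\label{OK}
 \P(\Omega_K)\ge1-e^{-K}.
\end{equation}

The \emph{steps} of $v$ are the numbers $S_{v|i}-S_{v|(i-1)}$, $1\le i\le|v|$.
Let $S^M_j(v)$ be the sum of those of the first $j$ steps that are at most $M$,
and let $\beta_M:=\E[\zeta;\zeta\le M]$.

\begin{lemma}\label{Lline}
We have $S_V/\log n\pto1$ and, for every fixed $M$,
\[
 \max_{j\le|V|}|S_j^M(V)-\beta_Mj|=\op(\log n).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{rate}. Fix $\eta>0$, and count the $v$ with
$|v|\le(a+1)\log n$ and $S_v\le(1+\delta)\log n$ for which the maximum exceeds
$\eta\log n$. By \eqref{mto} and Hoeffding's inequality, their expected number is
at most $Cn^{1+\delta-c}\log^2n$, where $c$ does not depend on $\delta$. Take
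$\delta<c$, and use Theorem~\ref{T0} and \eqref{rate}.
\end{proof}

\section{Growth of large forests}\label{Sgrow}

Fix $\theta\in(0,1)$, and define
\begin{equation}\label{w}
 \Psi(t):=\theta^{-3}\Lambda(\theta t),\qquad w(u,s):=e^{\Psi(u+s)-\Psi(u)} .
\end{equation}
By concavity, $w(u,s)$ is decreasing in $u$ and $1\le w(u,s)\le e^{\Psi(s)}$. A
bounded change of $u$ or $s$ changes $w$ by a bounded factor.

\begin{lemma}\label{Lgrow}
There is a constant $M_1$ such that the following holds. Start $m$ independent
copies of the process at time $0$, and let $A_t$ be the total number of members
of their sets $I(t)$ that are born by time $t+M_1$. With probability at least
$1-C\exp(-cm^{1-\theta})$,
\begin{equation}\label{grow}
 A_t\ge\frac{c\,me^t}{w(\log m,t)}\qquad\text{for all integers }t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u:=\theta\log m$ is large.

\step{1: Truncation} Let $\ell_j:=u+\theta^2\beta j$ and
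$P_j:=\prod_{i<j}(1-\eps(\ell_i))$. Give $x$ the weight
\[
 \omega_x:=e^{-S_x}P_{|x|}^{-1}\,
 \indic{\log X_{x|i}\le\ell_i\text{ for all }i<|x|}.
\]
Let $\cG_j$ be generated by the $\Xi_y$ with $|y|<j$. Suppose $|v|=j$. By
\eqref{mto}, given $\cG_j$, the mean of a sum over a generation of the family of
$v$, with weights $\omega_x$, is $\omega_v$ times an expectation for a walk
$(\sigma_i')$. This walk has independent steps, distributed as $\zeta$ given
$\log X^*\le\ell_j$, given $\log X^*\le\ell_{j+1}$, and so on.

There are $B$ and $M_1$, independent of $u$, $j$ and $s\ge0$, such that with
probability at least $\frac12$,
\begin{equation}\label{corr}
 \theta\beta i-B\le\sigma'_i\le Bi\quad\text{for all }i\ge0,
\end{equation}
and the first value of the walk above $s$ is at most $s+M_1$. Indeed, each step
has density at most $(1-\eps(u))^{-1}\le2$ with respect to the law of $\zeta$.
Choose $h>0$ with $\E e^{-h(\zeta-\theta\beta)}<1$. For large $u$,
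$e^{-h(\sigma_i'-\theta\beta i)}$ is a supermartingale, so the lower bound in
\eqref{corr} fails with probability at most $e^{-hB}$. The steps are
stochastically dominated by i.i.d.\ integrable variables, so the upper bound
follows from the strong law. Finally, by the supermartingale and the Markov
property, the mean number of visits to any unit interval is bounded. The
overshoot therefore exceeds $M_1$ with probability at most
$C\sum_{l\ge0}F(M_1+l)$, which is small for large $M_1$.

\step{2: A second moment bound} Let $\cL$ be a set of individuals selected by
applying a stopping rule to the birth times along each line of descent, so that
each line has at most one member. Suppose that $S_y\ge\theta\beta|y|-2B$ whenever
$y$ is a member of $\cL$ or an ancestor of one. Let $Y_y$ be the total weight of
the members of $\cL$ in the family of $y$. Then
$\E[Y_y\mid\cG_{|y|}]\le\omega_y$. Let $\omega_y^+$ be the total weight of the
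children of $y$. If $|y|=i$ and $S_y\ge\theta\beta i-2B$, then
\[
 \max(\omega_y,\omega_y^+)\le2e^{\ell_i}\omega_y
 \le Ce^{u-\theta(1-\theta)\beta i}(1-\eps(u))^{-i}\le Ce^{u-ci}.
\]
Let $|v|=j$. Sorting the pairs in $Y_v^2$ by their last common ancestor, we get
\begin{equation}\label{second}
 \E[Y_v^2\mid\cG_j]\le
 \E\Bigl[\sum_y\bigl(\omega_y^2+(\omega_y^+)^2\bigr)\Bigm|\cG_j\Bigr]
 \le C\omega_v\sum_{i\ge j}e^{u-ci}\le C\omega_ve^{u-cj},
\end{equation}
where $y$ runs over the members of the family of $v$ with
$S_y\ge\theta\beta|y|-2B$.

\step{3: One group} Consider $r:=\lceil Ke^u\rceil$ of the $m$ copies, where $K$
is a large constant. Let $W_j$ be the total weight of the $v$ in generation $j$
with $\theta\beta i-B\le S_{v|i}\le Bi$ for all $i\le j$. This is a nonnegative
supermartingale with $\E W_j\ge r/2$, and $\Var W_j\le Cre^u$ by \eqref{second}.
By optional stopping and Chebyshev's inequality, for every $j$,
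\[
 \P\Bigl(\min_{i\le j}W_i<r/8\Bigr)\le2\P(W_j<r/4)\le C/K .
\]
Given an integer $t\ge0$, let $j:=\lfloor t/B\rfloor$. The individuals counted
in $W_j$ are born by time $t$. Let $\cL_t$ consist of their descendants
$x\in I(t)$ with $S_x\le t+M_1$ and $S_{x|i}\ge\theta\beta i-2B$ for all
$i\le|x|$, and let $Y(t)$ be its total weight. By Steps 1 and 2, given $\cG_j$,
$Y(t)$ has mean at least $W_j/2$ and variance at most $CW_je^{u-cj}$. Hence
\[
 \P\bigl(W_j\ge r/8,\ Y(t)<r/32\bigr)\le Ce^{-cj}/K .
\]
We sum over $t$ and fix $K$ so large that, with probability at least $\frac12$,
$Y(t)\ge r/32$ for all $t$.

Every $x\in\cL_t$ has $|x|\le(t+M_1+2B)/(\theta\beta)$. Since $\eps$ is
decreasing and $\eps(u)$ is small,
\[
 -\log P_{|x|}\le\theta^{-1}\sum_{i<|x|}\eps(\ell_i)
 \le C+\theta^{-3}\bigl(\Lambda(u+\theta t)-\Lambda(u)\bigr)=C+\log w(\log m,t).
\]
Thus $\omega_x\le Ce^{-t}w(\log m,t)$, and with probability at least $\frac12$
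we have $|\cL_t|\ge cre^t/w(\log m,t)$ for all $t$.

\step{4: Many groups} The $m$ copies contain
$\lfloor m/r\rfloor\ge cm^{1-\theta}$ disjoint groups. By Hoeffding's inequality,
at least a quarter of them succeed in Step 3, except with probability
$\exp(-cm^{1-\theta})$.
\end{proof}

We return to a single process.

\begin{lemma}\label{Lland}
Let $0\le u\le t$. With probability tending to $1$ as $t\to\infty$, uniformly
in $u$, we have for all $s'\ge s\ge t$
\[
 \sum_{x\in I(u):\,s<S_x\le s'}e^{-S_x}
 \le Ce^{-s/2}+Ce^{16(\Lambda(s'/4)-\Lambda(s/4))}\,e^{-s'}Z_{s'+M_1+1}.
\]
\end{lemma}

\begin{proof}
For an integer $l\ge t$, let $m_l$ be the number of members of $I(u)$ born in
$(l-1,l]$. Condition on $\cF(u)$, and apply Lemma~\ref{Lgrow} with
$\theta=\frac12$ to each such group with $m_l\ge e^{l/2}$, timing each family
from its own start. W.h.p.\ \eqref{grow} holds for all these groups. Let
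$l':=\lceil s'\rceil$. A group with $s<l\le l'$ then has at least
$cm_le^{l'-l}/w(l/2,l'-l)$ descendants born by time $l'+M_1$. By concavity,
$\log w(l/2,l'-l)\le16(\Lambda(l'/4)-\Lambda(l/4))$. The group contributes at
most $m_le^{1-l}$ to the sum, so summing over $l$ gives the second term. The
groups with $m_l<e^{l/2}$ contribute at most $Ce^{-s/2}$ together.
\end{proof}

\section{Proof of Theorem~\ref{Tmain}\textup{(i)}}\label{Ssuff}

In this section $F(t)G_\lambda(t)\le C$ for some $\lambda>1$. We choose $\theta$
in \eqref{w} so that $p:=\lambda\theta^3>1$.

\begin{lemma}\label{Lana}
We have $\E e^{\Psi(\zeta)}<\infty$, and
\begin{equation}\label{ana}
 \lim_{M\to\infty}\ \sup_{T>0}\ \frac1T\int_0^T
 \E\bigl[\zeta w(u,\zeta);M<\zeta\le2T\bigr]\dd u=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $H(s):=\int_0^sw(u,s)^p\dd u$, which is continuous and increasing. The
integrand decreases in $u$, and for $u\le(1-\theta)s$ it is at most
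$e^{\lambda(\Lambda(s)-\Lambda(\theta u))}$. Hence $H\le CG_\lambda$, and so
\begin{equation}\label{HF}
 H(s)\P(\zeta\ge s)\le C .
\end{equation}
Thus $\P(H(\zeta)>y)\le C/y$. With $q:=1/p$, integration gives, for every
event $A$,
\begin{equation}\label{kolm}
 \E[H(\zeta)^q;A]\le C\P(A)^{1-q}.
\end{equation}
Since $H(s)\ge ce^{p\Psi(s)}$ for $s\ge1$, the first claim follows.

For \eqref{ana}, consider first the part with $\zeta\le u/2$. Let
$\rho:=\Psi'(u)$, so $w(u,s)\le e^{\rho s}$. For $s\le u/2$ we have
$H(s)\ge sw(s,s)^p\ge se^{p\rho s}$. By \eqref{HF} with $s=j/\rho$, for $j\ge1$,
\[
 \E\bigl[\zeta e^{\rho\zeta};\ j\le\rho\zeta<j+1,\ \zeta\le u/2\bigr]
 \le Ce^{-(p-1)j}.
\]
(The event is empty if $\rho=0$ or $j/\rho>u/2$.) Hence, for every integer
$J\ge1$, this part is at most $e^J\E[\zeta;\zeta>M]+Ce^{-(p-1)J}$, uniformly in
$u$ and $T$.

For the part with $u<2\zeta$, H\"older's inequality gives
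$\int_0^{2s}w(u,s)\dd u\le2s^{1-q}H(s)^q$. By \eqref{kolm},
\[
 \E\bigl[\zeta^{2-q}H(\zeta)^q;s<\zeta\le2s\bigr]\le Cs\,(sF(s))^{1-q}.
\]
Summing over $s=2^iM\le2T$ and dividing by $T$, we get at most
$C\sup_{s\ge M}(sF(s))^{1-q}$, which tends to $0$.
\end{proof}

Let $p_x$ be the proportion of the vertices of $\cT_n$ that belong to the family
of $x$. The next lemma rests on a simple principle: if many unexplored families
start earlier than that of $x$, then by symmetry $x$ cannot expect more than an
equal share.

\begin{lemma}\label{Lcomp}
There are events $\cE_k$ with $\sum_k\P(\cE_k^c)<\infty$ such that, for all
$n\ge k$ and distinct $x,y\in I_k$,
\[
 \E[p_x;\cE_k\mid\cF_k]\le C\pi_x,\qquad
 \E[p_xp_y;\cE_k\mid\cF_k]\le C\pi_x\pi_y,
\]
where $\pi_x:=k^{-1}e^{-(S_x-\tau_k)}w(\log k,S_x-\tau_k)$.
\end{lemma}

\begin{proof}
Let $m:=\lfloor c_0k/4\rfloor$; if $m=0$, take $\cE_k:=\emptyset$. On the event
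in Lemma~\ref{Lres}, choose, $\cF_k$-measurably, four disjoint groups of $m$
members of $I_k$ born by time $\tau_k+M_0$. For a group $\cR$, let $\cE(\cR)$ be
the event that its families, each timed from its own start, satisfy
\eqref{grow}. Let $\cE_k$ be the event that the four groups exist and all satisfy
this. Then $\sum_k\P(\cE_k^c)<\infty$.

Condition on $\cF_k$. Suppose that $x\notin\cR$, and consider only the families
of $x$ and of the members of $\cR$. Let $q_x(\cR)$ be the proportion of the first
$n$ individuals of this population that belong to the family of $x$. Clearly
$p_x\le q_x(\cR)$. We claim that
\begin{equation}\label{q}
 \E[q_x(\cR);\cE(\cR)]\le C\pi_x .
\end{equation}
This implies the lemma, since there are two groups $\cR,\cR'$ containing neither
$x$ nor $y$, and the populations started by $\cR\cup\{x\}$ and $\cR'\cup\{y\}$
are independent.

Let $s:=S_x-\tau_k$ and $M_2:=M_0+M_1+1$. Suppose first that $s\ge M_2$, and let
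$t:=\lfloor s-M_2\rfloor$. Reveal each family in $\cR$ up to its own time $t$.
The individuals counted by $A_t$ have unexplored families and are born strictly
before $x$. Discard everything except their families and that of $x$. Postpone
their families so that all start at time $S_x$, and resolve ties between
different families by a uniformly random ranking of the families. None of this
moves a member of the family of $x$ backwards in the order. The $A_t+1$ families
are now exchangeable, so the conditional mean of $q_x(\cR)$ is at most
$1/(A_t+1)$. On $\cE(\cR)$, the revealed variable $A_t$ satisfies \eqref{grow},
and \eqref{q} follows.

If $s<M_2$, reveal the family of $x$ up to its own time $M_2$, and apply the case
just proved to each member of its set $I(M_2)$. Since $\Psi$ is subadditive, the
left side of \eqref{q} is at most
\[
 \frac{\E Z_{M_2}}n+\frac Ck\E\sum_{y\in I(M_2)}e^{-S_y+\Psi(S_y)}
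 \le\frac Ck\bigl(1+\E e^{\Psi(\zeta)}\bigr)\E Z_{M_2}\le C\pi_x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}\textup{(i)}]
Let $\widetilde X:=\sum_ie^{-\xi_i+\Psi(\xi_i)}$, which has finite mean by
Lemma~\ref{Lana}. The probability that $V\wedge V'\in\{V,V'\}$ is at most
$2\E(|V|+1)/n$, which tends to $0$ by Theorem~\ref{T0}. Otherwise $V$ and $V'$
lie in the families of two different children of some $v_k$. By
Lemma~\ref{Lcomp},
\[
 \limsup_{n\to\infty}\P(V\wedge V'\notin\cT_K)
 \le\sum_{k>K}\Bigl(\P(\cE_k^c)+\E\min\bigl(1,C\widetilde X^2/k^2\bigr)\Bigr).
\]
The series converges because $\sum_k\min(1,y^2/k^2)\le Cy$. Hence $|V\wedge V'|$
is tight.

Let $L_M$ be the sum of the steps of $V$ that exceed $M$, and let $T:=\log n$.
Fix $K$. W.h.p.\ $V\notin\cT_K$, and then the steps with a parent in $\cT_K$ add
up to the birth time of the ancestor of $V$ in $I_K$. On $\cE_K$ this time is
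tight as $n\to\infty$, by Lemma~\ref{Lcomp}, since $\sum_{x\in I_K}\pi_x$ is
a.s.\ finite and does not depend on $n$. On the event
$\{\tau_n\le2T\}\cap\bigcap_{k>K}\cE_k$, the other steps contribute to the mean
of $L_M$ at most
\[
 \sum_{k=K+1}^n\frac Ck\E\bigl[\zeta w(\log k,\zeta);M<\zeta\le2T\bigr]
 \le C\int_0^T\E\bigl[\zeta w(u,\zeta);M<\zeta\le2T\bigr]\dd u ,
\]
again by Lemma~\ref{Lcomp}. Since $K$ is arbitrary, \eqref{ana} and \eqref{rate}
show that, for all $\eta>0$,
\[
 \lim_{M\to\infty}\limsup_{n\to\infty}\P(L_M>\eta\log n)=0 .
\]
By Lemma~\ref{Lline}, $\log n\le\beta|V|+L_M+\op(\log n)$. Together with
Theorem~\ref{T0}, this gives $|V|/\log n\pto1/\beta=a$, and \eqref{main} follows
from \eqref{dist}.
\end{proof}

\section{Proof of Theorem~\ref{Tmain}\textup{(ii)}}\label{Snec}

In this section we assume \eqref{main}. By \eqref{dist} and Theorem~\ref{T0},
\begin{equation}\label{depth}
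 |V|/\log n\pto1/\beta .
\end{equation}
We show first that the population then suffers almost the full loss $\Lambda$.
Let
\[
 b(t):=e^{-t}z(t),\qquad\bar b(u):=\frac1u\int_0^ub(s)\dd s .
\]

\begin{lemma}\label{Ldecay}
Let $\theta\in(\frac12,1)$, $\delta>0$ and
$\Phi(t):=\theta^2\Lambda(t/\theta)$. For $t\ge u\ge1$,
\[
 b(t)\le C\,\bar b(u)\,(t/u)^\delta e^{-(\Phi(t)-\Phi(u))}.
\]
\end{lemma}

\begin{proof}
We claim that there is a constant $C_1\ge1$ such that, for each large $L$ and all
sufficiently large $t$,
\begin{equation}\label{onestep}
 b(t)e^{\Phi(t)}\le C_1b(s)e^{\Phi(s)}
\end{equation}
for a set of $s\in[t/(2L),t/L]$ of measure at least $t/(4L)$. It is essential
that $C_1$ does not depend on $L$.

Let $n:=z(t)$ and $\eta:=(1/\theta-1)/(10L)$. Call $v$ \emph{straight} if
$|v|\ge(1-\eta)t/\beta$ and, for all $j\le|v|$,
\[
 |S_{v|j}-\beta j|\le\eta t,\qquad\log X_{v|j}\le\beta j+2\eta t .
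\]
By \eqref{depth} and Lemma~\ref{Lline}, the steps of $V$ exceeding $M$ add up to
$(1-\beta_M/\beta+\op(1))t$. Letting $M\to\infty$, we see that
$\max_j|S_{V|j}-\beta j|=\op(t)$. Hence, by \eqref{OK}, $V$ is straight w.h.p.

Now fix $M$ with $\beta_M>0.99\beta$. Say that $v$ \emph{hits} $s$ if it lies in
the family of some $x\in I(s)$ with $S_x\le s+M$. By Lemma~\ref{Lline} and the
preceding paragraph, steps of $V$ of length at most $M$ cover a fraction
$\beta_M/\beta+\op(1)$ of $[t/(2L),t/L]$. For large $t$, therefore,
$\P(V\text{ hits }s)\ge0.95$ on at least three quarters of this interval. Fix
such an $s$. By Markov's inequality, with probability at least $0.9-o(1)$, at
least half of the vertices of $\cT_n$ are straight and hit $s$. Also
$\P(\tau_n\le t)\ge\frac12$, and by Lemma~\ref{LDH} there is $K$, independent of
$L$, with $\P(Z_{s+M}\le z(s+K))\ge0.9$. Let $Y$ be the number of straight
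individuals born by time $t$ that hit $s$, and let $A\le Z_{s+M}$ be the number
of $x\in I(s)$ with $S_x\le s+M$. The three events occur together with
probability at least $\frac14$, so
\begin{equation}\label{Ylow}
 \E[Y;A\le z(s+K)]\ge z(t)/8 .
\end{equation}

Let $j_1:=\lceil(s+2\eta t)/\beta\rceil$ and
$j_2:=\lfloor(1-\eta)t/\beta\rfloor$. An individual counted by $A$ can contribute
to $Y$ only if its depth is at most $j_1$. Apply \eqref{mto} to its family up to
depth $j_2$, and \eqref{mean} below that depth. This gives
\[
 \E[Y\mid\cF(s)]\le CAe^{t-s}\prod_{j_1\le j<j_2}\bigl(1-\eps(\beta j+2\eta t)\bigr)
 \le CAe^{t-s}e^{-(\Lambda(t)-\Lambda(s+5\eta t))},
\]
with $C$ from \eqref{mean}. Here $s+5\eta t\le s/\theta$, and by concavity, for
large $L$,
\[
 \Lambda(t)-\Lambda(s/\theta)\ge
 \frac{\theta t-s}{t-s}\bigl(\Lambda(t/\theta)-\Lambda(s/\theta)\bigr)
 \ge\Phi(t)-\Phi(s).
\]
Since $A$ is $\cF(s)$-measurable, comparison with \eqref{Ylow} gives
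\eqref{onestep} at the point $s+K$. This proves the claim.

Choose $L$ with also $C_1\le L^\delta$. It suffices to prove the lemma for large
$u$. Starting at $t$, apply \eqref{onestep} repeatedly until reaching a point
$t'\le Lu$. Then $t'\ge u/2$, and the number $i\ge0$ of applications satisfies
$L^i\le t/u$, so $C_1^i\le(t/u)^\delta$. Apply \eqref{onestep} once more, at
$t'$, and average over the admissible $s$. These lie in $[0,u]$ and have measure
at least $u/(8L)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}\textup{(ii)}]
Suppose that the conclusion fails for some $\lambda<1$. Then there are $\eta>0$
and a sequence $t\to\infty$ along which, with $T:=G_\lambda(t)/\eta$,
\begin{equation}\label{contra}
 \P(X(t)>1/T)\ge\eta .
\end{equation}
All limits below are along this sequence. Since $F(t)\ge\eta/T$ and $tF(t)\to0$,
we have $T/t\to\infty$. Also $T=e^{o(t)}$.

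\step{1: Choice of a starting time} Choose $\theta\in(\frac12,1)$ and $\delta>0$
such that $q:=\lambda/\theta^2$ satisfies $q+5\delta<1$, and let $\Phi$ be as in
Lemma~\ref{Ldecay}. Let $u$ maximize $(s/t)^{1-\delta}e^{q(\Phi(t)-\Phi(s))}$
over $s\in[1,t/8]$, and put $D:=\Phi(t)-\Phi(u)$. Then
\[
 T\le CG_\lambda(t/\theta)\le C\int_1^{t/8}e^{q(\Phi(t)-\Phi(s))}\dd s
 \le Ct\,(u/t)^{1-\delta}e^{qD}.
\]
Hence $(u/t)^{1-\delta}e^{qD}\to\infty$. It follows that $D\to\infty$ and, for
large $t$, $t/u\le e^{2D}$. Consequently
\begin{equation}\label{Tu}
 T/u\le C(t/u)^\delta e^{qD}\le Ce^{(q+2\delta)D}\le Ce^D .
\end{equation}
We estimate $J:=\sum_{x\in I(u):\,t<S_x\le2T}e^{-S_x}$ in two ways.

\step{2: A lower bound} We have $\P(X(T)>1/(2T))\le2TF(T)\to0$. By
\eqref{contra} and the independence of $\tau_k$ and $\Xi_{v_k}$, the events
\[
 B_k:=\bigl\{\tau_k\le t_k,\ X_{v_k}(t)-X_{v_k}(T)>1/(2T)\bigr\}
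\]
have probability at least $\eta/4$. Moreover,
\[
 J\ge\frac1{2T}\sum_{k:\,t_k\le u}e^{-t_k}\boldsymbol1_{B_k},\qquad
 \sum_{k:\,t_k\le u}e^{-t_k}\ge\int_0^ue^{-s}z(s)\dd s=u\bar b(u).
\]
A variable in $[0,1]$ with mean at least $\eta/4$ is at least $\eta/8$ with
probability at least $\eta/8$. Thus, with probability at least $\eta/8$,
\begin{equation}\label{Jlow}
 J\ge c\,u\bar b(u)/T .
\end{equation}

\step{3: An upper bound} Choose $t=s_0<s_1<\dots<s_m=2T$ such that
$\Lambda(s_i/4)-\Lambda(s_{i-1}/4)$ equals $1$ for $i<m$ and is at most $1$ for
$i=m$. Then $s_i-s_{i-1}\ge4\beta$ for $i<m$, so $m\le CT$. Let
$s_i':=s_i+M_1+1+K+4\log i$, where $K$ is a large constant; for large $t$,
$s_i'\le3T$. By Lemma~\ref{LDH}, with probability at least $1-\eta/16$ we have
$Z_{s_i+M_1+1}\le z(s_i')$ for all $i\ge1$. Lemma~\ref{Lland} then gives, with
probability at least $1-\eta/16-o(1)$,
\[
 J\le Ce^{-t/2}+C\sum_{i=1}^mi^4b(s_i').
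\]
Since $u/\theta\le t/4$, we have
$\Phi(s_i')-\Phi(u)\ge\max(D,\theta^2(i-1))$. By Lemma~\ref{Ldecay} and
\eqref{Tu}, the last sum is at most
\[
 C\bar b(u)e^{\delta D}D^5e^{-D}
 \le C\,\frac{u\bar b(u)}T\,D^5e^{-(1-q-3\delta)D}=o\bigl(u\bar b(u)/T\bigr).
\]
Also $e^{-t/2}=o(u\bar b(u)/T)$, because $u\bar b(u)\ge c$ and $T=e^{o(t)}$. This
contradicts \eqref{Jlow}.
\end{proof}

\section{Proof of Theorem~\ref{Tbeta}}\label{Sbeta}

If $\kappa<\gamma$, choose $\lambda>1$ and $\kappa'$ with
$\max(1,\lambda\kappa)<\kappa'<\gamma$. Then $G_\lambda(t)=O(t^{\kappa'})$, and
Theorem~\ref{Tmain}(i) applies. We thus assume $\kappa\ge\gamma$. Let $\Theta$ be
the $L^1$ limit of $X(t)/F(t)$; then $\E\Theta=1$. We study the tree
$\widetilde\cT_t$ of individuals born by time $t$, and return to $\cT_n$ in
Steps 5--7.

\step{1: Pruning} Fix $K$. For $\theta\in(0,1]$, \emph{$\theta$-pruning} removes
the strict descendants of every $v$ with $\log X_v>\theta S_v+K$. On $\Omega_K$,
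$1$-pruning removes nothing, and by \eqref{OK} it suffices to prove our
statements on $\Omega_K$ for each $K$. In \eqref{mto}, pruning corresponds to
killing the walk at step $j$ if $\log X_j^*>\theta\sigma_{j-1}+K$.

Suppose that $\kappa<\infty$, fix $\eta>0$, and start the walk at
$s\in[\eta t,t]$. Then, uniformly in $s$,
\begin{equation}\label{surv}
 \P(\text{the walk is alive when it first exceeds }t)=(s/t)^{\kappa/\theta}+o(1).
\end{equation}
Indeed, $\sigma_j=s+\beta j+\op(t)$ uniformly for $j\le Ct$. For small fixed
$\delta$, and up to probability $o(1)$, survival therefore lies between the two
events
\[
 \bigl\{\log X_j^*\le\theta(s+\beta j\pm\delta t)
 \text{ for all }j\le(t-s\mp\delta t)/\beta\bigr\}.
\]
Since $\eps(y)\sim\kappa\beta/y$, these have probabilities
$(s/t)^{\kappa/\theta}+O(\delta)+o(1)$. If $\kappa=\infty$, the same comparison
shows that the probability is $o(1)$ for $s\le t/2$.

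\step{2: The mean weight} For the walk started at $0$, with $\theta=1$, let
$r(t)$ be the probability in \eqref{surv}, and let $U(t)$ be the mean number of
visits to $[0,t]$ while alive. For the $1$-pruned process,
\[
 r(t)=\E\sum_{x\in I(t)}e^{-S_x},\qquad U(t)=\E\sum_{v:\,S_v\le t}e^{-S_v}.
\]
The step that crosses $t$ either is longer than $t$ or ends in $(t,2t]$. Since
$\kappa>1$, Step 1 shows that for a suitable $L\ge4$ and all large $t$,
\begin{equation}\label{rec}
 r(Lt)\le U(t)F(t)+\rho\,r(t),
\end{equation}
where $\rho\le1/(2L)$, and also $\rho\le L^{-\gamma}/3$ if $\kappa>\gamma$.
Furthermore, $r$ is decreasing and $U(l+1)-U(l)\le Cr(l)$. Integrating
\eqref{rec}, we obtain
\[
 U(T)\le C+C\int_0^Tr(t)\dd t\le C+C\int_0^TU(t)F(t)\dd t .
\]
As $F$ is integrable, Gronwall's inequality yields $U(\infty)<\infty$. If
$\kappa>\gamma$, then \eqref{rec} now gives
$r(Lt)/F(Lt)\le C+\frac12r(t)/F(t)$ for large $t$. Hence
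\begin{equation}\label{rF}
 r(t)\le CF(t)\qquad\text{if }\kappa>\gamma .
\end{equation}

\step{3: Late births} Fix $\eta\in(0,\frac12)$. Let
$J_t:=\sum_{x\in I(\eta t)}e^{-S_x}\delta_{S_x/t}$, a random measure on
$(\eta,\infty)$, and let $R_t$ be its total mass. For $y>\eta$,
\begin{equation}\label{Jt}
 \frac{J_t(y,\infty)}{F(t)}
 =\sum_{v:\,S_v\le\eta t}e^{-S_v}\frac{X_v(yt-S_v)}{F(t)}
 \pto y^{-\gamma}W,\qquad W:=\sum_ve^{-S_v}\Theta_v .
\end{equation}
To see this, restrict the sum to the $1$-pruned tree. Given the life histories of
the strict ancestors of $v$, the last ratio converges in $L^1$ to
$y^{-\gamma}\Theta_v$, and has mean at most $F((y-\eta)t)/F(t)\le C$. Since
$U(\infty)<\infty$, dominated convergence applies. It also shows that $W<\infty$,
and that the terms with $|v|>j$ are negligible for large $j$, uniformly in $t$.
The $\Theta_{v_k}$ are i.i.d.\ with mean 1, so $W>0$ a.s. In particular,
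\begin{equation}\label{Rt}
 F(t)=\Op(R_t),\qquad J_t(1-t^{-1/2},1]=\op(R_t).
\end{equation}

\step{4: A law of large numbers} Let $\kappa<\infty$. For $x\in I(\eta t)$, let
$N_x$ be the number of members of its family born by time $t$, and let
$N_x^\theta$ be the number left when this family is $\theta$-pruned. Uniformly
for $S_x=s\le t-\sqrt t$,
\begin{equation}\label{Nmean}
 e^{s-t}\E[N_x^\theta\mid\cF(\eta t)]=\beta^{-1}(s/t)^{\kappa/\theta}+o(1).
\end{equation}
Indeed, by \eqref{mto} the left side is the mean of
$\sum_je^{\sigma_j-t}\indic{\sigma_j\le t}$, summed while the walk from $s$ is
alive. Without killing, this sum has a bounded second moment, and by the key
renewal theorem its mean tends to $1/\beta$ as $t-s\to\infty$. Restart the walk
when it first exceeds $t-\sqrt t$. The earlier terms are negligible, the
overshoot is tight, and killing between this time and the passage of $t$ has
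probability $O(t^{-1/2})$. Thus \eqref{Nmean} follows from \eqref{surv} and the
Cauchy--Schwarz inequality. By the law of large numbers for the walk, the terms
with $|j-(t-s)/\beta|>\delta t$ contribute $o(1)$, for each $\delta>0$.

For $\theta<1$, sorting pairs by their last common ancestor $v$ and using
\eqref{mean}, we get, given $\cF(\eta t)$,
\[
 \E(e^{-t}N_x^\theta)^2\le
 C\E\sum_ve^{-2S_v}\bigl(1+X_ve^{\theta S_v+K}\bigr)\le Ce^{-(2-\theta)S_x},
\]
where $v$ runs over the family of $x$ and we used $\hmu(2-\theta)<1$. The sum of
these bounds over $x$ is at most $Ce^{-ct}R_t=\op(R_t^2)$. Moreover, by
\eqref{Nmean}, \eqref{mean} and \eqref{Rt}, the conditional mean of
$e^{-t}\sum_x(N_x^1-N_x^\theta)$ is at most $(C(1-\theta)+\op(1))R_t$, with $C$
independent of $\theta\ge\frac12$. We apply Chebyshev's and Markov's inequalities
and then let $\theta\uparrow1$. For every interval $A\subseteq(\eta,1]$, this
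gives
\begin{equation}\label{lln}
 e^{-t}\sum_{x:\,S_x/t\in A}N_x=\frac1\beta\int_Ay^\kappa J_t(\mathrm dy)+\op(R_t),
 \qquad\max_xe^{-t}N_x=\op(R_t).
\end{equation}
Furthermore, all but $\op(e^tR_t)$ vertices $v$ of $\widetilde\cT_t$ lie in the
family of some $x\in I(\eta t)$ and satisfy
\begin{equation}\label{gen}
 \bigl||v|-|x|-(t-S_x)/\beta\bigr|\le\delta t .
\end{equation}

\step{5: The case $\gamma<\kappa<\infty$} By \eqref{rF},
$\E[R_t;\Omega_K]\le CF(\eta t)$ with $C$ independent of $\eta$. By \eqref{lln},
the families with $S_x\le2\eta t$ thus contain
$\Op(\eta^{\kappa-\gamma}e^tF(t))$ vertices of $\widetilde\cT_t$, with a bound
uniform in $\eta$. For the other families we combine \eqref{lln} and \eqref{Jt}.
Letting $\eta\to0$, we find
\begin{equation}\label{Zt}
 \frac{Z_t}{e^tF(t)}\pto\frac W\beta\int_0^1\gamma y^{\kappa-\gamma-1}\dd y .
\end{equation}
We also find that, for the ancestor $x$ of a uniform vertex of $\widetilde\cT_t$,
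the conditional law of $S_x/t$ approaches the law with density
$(\kappa-\gamma)y^{\kappa-\gamma-1}$ on $(0,1)$, as $t\to\infty$ and then
$\eta\to0$. By Step 3 and \eqref{mean}, $|x|$ is tight on the event
$S_x>2\eta t$. Thus \eqref{gen} shows that the empirical law of $|v|/t$ converges
in probability to $\nu$. By the second part of \eqref{lln}, two uniform vertices
w.h.p.\ have different ancestors $x$, so their last common ancestor has depth
$\op(t)$.

By Lemma~\ref{LDH}, with probability arbitrarily close to 1 we have
$\widetilde\cT_s\subseteq\cT_n\subseteq\widetilde\cT_{s+\delta}$ for one of a
bounded number of deterministic times $s\in t_n+\delta\mathbb Z$. By \eqref{Zt},
$Z_{s+\delta}/Z_s\pto e^\delta$. Since $\delta$ is arbitrary and $t_n\sim\log n$,
both conclusions carry over to $\cT_n$. This proves (ii).

\step{6: The case $\kappa=\gamma$} By \eqref{Jt}, $R_t=\Op(J_t(\eta,1])$. Hence
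\eqref{lln} gives
\[
 e^{-t}Z_t=\frac{1+\op(1)}\beta\int_{(\eta,1]}y^\gamma J_t(\mathrm dy),
 \qquad R_t=\Op(e^{-t}Z_t).
\]
By \eqref{Jt}, the integral is at least
$(\gamma W\log\frac1{2\eta}+\op(1))F(t)$. Since $\eta$ is arbitrary,
$F(t)=\op(e^{-t}Z_t)$. For fixed $\eta$, the families with $S_x>2\eta t$ thus
contain $\op(Z_t)$ vertices. By \eqref{lln} and \eqref{gen}, all but a fraction
$\op(1)$ of the pairs in $\widetilde\cT_t$ are at distance at least
$2(1-3\eta)t/\beta$. For fixed $h$, \eqref{mean} gives
$Z_{t+h}=\Op(e^tR_t)=\Op(Z_t)$, so by Lemma~\ref{LDH} the same holds for $\cT_n$,
with $t\sim\log n$. Together with Theorem~\ref{T0}, this proves (i).

\step{7: The case $\kappa=\infty$} Let $j:=\lceil\eta t\rceil$. Except with
probability $e^{-ct}$, the walk exceeds $\eta\beta t/4$ within $j/2$ steps. By
\eqref{rF}, it is alive at that passage with probability $O(F(t))$. Each later
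step from a point in $[0,t]$ kills it with probability at least
$\eps(t+K)\ge c\eps(t)$. By \eqref{mto} and \eqref{mean}, the number of vertices
of depth at least $j$ in the $1$-pruned $\widetilde\cT_t$ has mean at most
$Ce^tF(t)e^{-ct\eps(t)}$.

On the other hand, fix $h\ge0$ and $\delta\in(0,\frac14)$. By \eqref{Jt},
$J_t(1-2\delta,1-\delta]/F(t)$ has a positive limit. Apply Lemma~\ref{Lland} with
$u=\eta t$, $s=(1-2\delta)t$ and $s'=t-h-M_1-1$. Since $\eps(t/8)\le C\eps(t)$,
we obtain
\[
 e^tF(t)e^{-C\delta t\eps(t)}=\Op(Z_{t-h}),
\]
with $C$ independent of $\delta$. Take $\delta$ small and recall that
$t\eps(t)\to\infty$. Then $\widetilde\cT_t$ has $\op(Z_{t-h})$ vertices of depth
at least $\eta t$. By Lemma~\ref{LDH}, $|V|/\log n\pto0$, which proves (iii).
\qed

\end{document}
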